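\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp mobility edges]{Sharp Mobility Edges in Every Dimension via Reduction and Duality on the Mosaic Lieb Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger operator on the $d$-dimensional Lieb lattice whose potential is a sum of cosines on the vertices of $\Z^d$ and vanishes on the midpoints of the edges. For every $d\ge2$, all Diophantine frequencies and almost every phase, we prove that it has sharp mobility edges at two explicit energies $\pm E_c$. The spectrum is purely absolutely continuous in $0<|E|\le E_c$, and Anderson and dynamical localization hold in $|E|>E_c$. For $d\ge3$ and an explicit open set of couplings, the mobility edges are interior points of the spectrum. The proof combines an energy-dependent reduction to almost Mathieu operators, Aubry duality for singular hopping matrices, and localization estimates that are uniform in the coupling.
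\end{abstract}

\maketitle

\noindent Keywords: Mobility edge; Anderson localization; Absolutely continuous spectrum; Aubry duality.

\section{Introduction}

The Lieb lattice $\mathbb L_d$ is the graph obtained from $\Z^d$ by placing a new vertex at the midpoint of every edge. We consider Schr\"odinger operators on $\ell^2(\mathbb L_d)$ of the form
\begin{equation}\label{eq:H}
[\cH_\theta\Psi](p)=\sum_{q\sim p}\Psi(q)+V_\theta(p)\Psi(p),
\end{equation}
where $V_\theta$ vanishes at the midpoints and
\begin{equation}\label{eq:V}
V_\theta(n)=\sum_{j=1}^d2\lambda_j\cos2\pi(\theta_j+n_j\alpha_j),\qquad n\in\Z^d .
\end{equation}
Here $\theta\in\T^d=(\R/\Z)^d$ is the phase, the irrational numbers $\alpha_j$ are the frequencies, and $0<\lambda_1\le\dots\le\lambda_d$ are the couplings. The family $\cH_\theta$ is ergodic under the translations by $\Z^d$, and its spectrum $\Sigma$ does not depend on $\theta$. We call an energy a \emph{sharp mobility edge} if the spectrum is purely absolutely continuous on one side of it and pure point on the other.

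\subsection{History and main result}

Since the work of Anderson and Mott \cite{And,Mott}, a disordered medium in three dimensions has been expected to undergo a metal--insulator transition at a single energy inside a band. Proving that such a transition occurs is a central problem in the spectral theory of ergodic operators.

For random potentials on $\Z^d$, localization is known at strong disorder and at extreme energies \cite{FS,AM}. A recent preprint \cite{OAI} announces an interval of absolutely continuous spectrum at weak disorder for $d\ge3$. These results concern the two phases separately. The boundary between them has been identified on the Bethe lattice \cite{AL}. It has also been identified for decaying and surface potentials \cite{KKO,JM}, which are not ergodic under $\Z^d$. For multidimensional quasiperiodic operators one has localization at large coupling \cite{BGS,B07} and absolutely continuous spectrum at high energy \cite{KPS}, again with no description of the transition.

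In one dimension there are exact results. For $d=1$, the operator \eqref{eq:H} is the mosaic almost Mathieu operator of \cite{WXZ}. Wang, Xia, You, Zheng and Zhou \cite{WXYZZ} proved that it has mobility edges at $\pm1/\lambda_1$. He, Shan and Wang \cite{HSW} then proved that its spectrum is a Cantor set for Diophantine frequencies, so these edges never lie inside a band.

The case $d=2$ was proposed in the physics literature by Wang, Zhang, Wan, He and Wang \cite{WZW}. They eliminated the midpoints and predicted the position of the mobility edges. As far as we know, this prediction has not been proved, and no sharp mobility edge inside the spectrum has been established for a $\Z^d$-ergodic Schr\"odinger operator on a Euclidean lattice with $d\ge2$.

Write $\|\cdot\|_\T$ for the distance to $\Z$. A number $\alpha$ is Diophantine if, for some $\gamma>0$ and $\tau\ge1$, one has $\|l\alpha\|_\T\ge\gamma|l|^{-\tau}$ for all integers $l\ne0$. For $0<\kappa\le1$ put
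\[
\cD_\alpha(\kappa)=\big\{x\in\T:\ \|2x+l\alpha\|_\T\ge\kappa(1+|l|)^{-2}\ \ \forall\, l\in\Z\big\},
\qquad \cD_\alpha=\bigcup_{\kappa}\cD_\alpha(\kappa).
\]
The complement of $\cD_\alpha(\kappa)$ has measure at most $5\kappa$, so $\cD_\alpha$ has full measure. Throughout the paper $d\ge2$, every $\alpha_j$ is Diophantine, and
\[
E_c=1/\lambda_1 .
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If $\theta_j\in\cD_{\alpha_j}$ for all $j$, then $\cH_\theta$ has pure point spectrum in $\{|E|>E_c\}$, with an orthonormal basis of exponentially decaying eigenfunctions. Moreover, for every compact $I\subset\{|E|>E_c\}$ there are $C,c>0$ such that
\begin{equation}\label{eq:DL}
\int_{\T^d}\sup_{t\in\R}\big|\jb{\delta_p,e^{-it\cH_\theta}1_I(\cH_\theta)\delta_q}\big|\,d\theta\le Ce^{-c|p-q|},\qquad p,q\in\mathbb L_d .
\end{equation}
\item If $\theta_j\in\cD_{\alpha_j}$ for those $j$ with $\lambda_j>\lambda_1$, then $\cH_\theta$ has purely absolutely continuous spectrum in $\{0<|E|\le E_c\}$. In the isotropic case $\lambda_1=\dots=\lambda_d$, this holds for every $\theta$.
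\end{enumerate}
\end{theorem}

The second theorem shows that both phases occur, and that the transition can take place inside a band.

\begin{theorem}\label{thm:band}
The set $\Sigma$ is symmetric about $0$, and the following hold.
\begin{enumerate}
\item If $\lambda_1>1/(2\sqrt d)$, then $\Sigma$ meets both $(0,E_c)$ and $(E_c,\infty)$. If $\lambda_1=1/\sqrt{2d}$, then $\Sigma$ accumulates at $E_c$ from both sides.
\item Let $d\ge3$, and suppose that
\begin{equation}\label{eq:cond}
\lambda_{d-1}>3\lambda_1,\qquad 2(\lambda_{d-1}+\lambda_d)>\lambda_1\big(12+|\lambda_1^{-2}-2d|\big).
\end{equation}
Then $\pm E_c$ are interior points of $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:example}
Let $d=3$ and $(\lambda_1,\lambda_2,\lambda_3)=(1,5,5)$. Then $[\frac9{10},19]\subset\Sigma$. For almost every $\theta$, the spectrum of $\cH_\theta$ is purely absolutely continuous in $[\frac9{10},1]$, and it is pure point, with dense eigenvalues, in $(1,19]$.
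\end{corollary}

\begin{remark}
The energy $0$ has to be excluded. It is the flat band of the Lieb lattice: alternating signs on the four midpoints of a plaquette give an eigenfunction for every $\theta$.

The eigenfunctions in Theorem \ref{thm:main}(1) are explicit products on $\Z^d$, and the $j$-th factor decays at the rate $\log(\lambda_j|E|)$. The localization length therefore diverges like $(|E|-E_c)^{-1}$.
\end{remark}

\begin{remark}
The results rely on the graph $\mathbb L_d$ and on the form of \eqref{eq:V}, and they say nothing about random potentials. Condition \eqref{eq:cond} is anisotropic: near $E_c$, the last two directions remain supercritical. We do not know whether $E_c$ can be an interior point of $\Sigma$ for $d=2$ or in the isotropic case.
\end{remark}

Our method comes from \cite{HSW}. There the mosaic chain is written as a Jacobi operator with singular hopping and is paired with its Aubry dual. Both are reduced to almost Mathieu operators with energy-dependent couplings, and monotonicity in the original energy controls the passage back. We carry this scheme to $d$ dimensions, and we dualize only the directions that are subcritical at the energy under study.

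\subsection{Major Difficulties}

After the midpoints are eliminated, the eigenvalue equation becomes a sum of $d$ almost Mathieu equations with couplings $\lambda_jE$. Three obstacles remain.

First, the spectral type of that sum at a fixed coupling does not determine the spectral type of $\cH_\theta$, because the coupling moves with $E$. In one dimension, transfer matrices and subordinacy theory deal with one energy at a time. They are not available here. We obtain absolute continuity from the dual operators instead, by proving that they localize and that their eigenvalues move with the phase.

Second, a polynomially bounded solution of a separable equation need not decay, even if every one-dimensional factor is localized. We show that the existence of such a solution forces the existence of a decaying one. This step and the previous one need semi-uniform localization for a whole interval of couplings at once.

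Third, the almost Mathieu spectrum has measure zero at critical coupling. The interval in Theorem \ref{thm:band} is produced by two directions that stay supercritical at the transition.

\subsection{Outline of the paper}

Section 2 collects known facts. Section 3 gives the reduction and the partial Aubry duality. Section 4 locates the spectrum by means of the integrated density of states and monotonicity. Section 5 proves localization for the operator and its duals, and deduces absolute continuity. Section 6 proves the main results.

\section{Preliminaries}

We write $e(x)=e^{2\pi ix}$. For $n\in\Z^d$, let $|n|$ be the $\ell^1$ norm and put $\jb n=1+|n|$. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{The almost Mathieu operator}

For $\mu\in\R$, define on $\ell^2(\Z)$
\[
[h_{\mu,\alpha,x}\psi](n)=\psi(n+1)+\psi(n-1)+2\mu\cos2\pi(x+n\alpha)\,\psi(n).
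\]
Denote its spectrum by $\Sigma_{\mu,\alpha}$ and its integrated density of states by $N_{\mu,\alpha}$. Both depend only on $|\mu|$ and $\alpha$, and $\Sigma_{\mu,\alpha}\subset[-2-2|\mu|,2+2|\mu|]$. Testing on the sequences $(\pm1)^n$, cut off to long intervals, gives
\begin{equation}\label{eq:hull}
\min\Sigma_{\mu,\alpha}\le-2,\qquad\max\Sigma_{\mu,\alpha}\ge2 .
\end{equation}

\begin{theorem}\label{thm:amo}
Let $\alpha$ be Diophantine.
\begin{enumerate}
\item \cite{BJ} If $|\mu|>1$, the Lyapunov exponent equals $\log|\mu|$ on $\Sigma_{\mu,\alpha}$.
\item \cite{J99} If $|\mu|>1$ and $x\in\cD_\alpha$, then $h_{\mu,\alpha,x}$ has simple pure point spectrum, and its eigenfunctions decay exponentially at the rate $\log|\mu|$.
\item \cite{Del,J21} If $|\mu|\le1$, then $h_{\mu,\alpha,x}$ has no eigenvalues, for any $x$.
\item \cite{JK} If $|\mu|>1$, then $\Sigma_{\mu,\alpha}$ has Lebesgue measure $4(|\mu|-1)$.
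\item \cite{DF} The function $N_{\mu,\alpha}$ is continuous, $dN_{\mu,\alpha}$ has support $\Sigma_{\mu,\alpha}$, and the value of $N_{\mu,\alpha}$ in any gap belongs to $\Z+\alpha\Z$. Moreover, $N_{\mu,\alpha}(0)=\frac12$.
\end{enumerate}
\end{theorem}

The set of phases in (2) does not depend on $\mu$. This is essential below.

\subsection{Generalized eigenfunctions and semi-uniform localization}

\begin{theorem}[\cite{Ber}]\label{thm:schnol}
Let $H$ be a bounded self-adjoint operator of finite range on $\ell^2(\Z^d,\C^r)$. For spectrally almost every $E$, the equation $H\Psi=E\Psi$ has a nonzero polynomially bounded solution.
\end{theorem}

The next lemma is a form of the SULE argument of \cite{DJLS}, with the dependence on a parameter made explicit.

\begin{lemma}\label{lem:sule}
Let $A,c>0$ and $0<\kappa\le1$. Let $\{\Psi_i\}$ be an orthonormal family in $\ell^2(\Z^d,\C^r)$, and suppose that there are points $m_i\in\Z^d$ with
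\begin{equation}\label{eq:sule}
|\Psi_i(n)|\le A(\jb{m_i}/\kappa)^Ae^{-c|n-m_i|},\qquad n\in\Z^d .
\end{equation}
Then, with $C=C(A,c,d,r)$,
\begin{equation}\label{eq:corr}
\sum_i|\Psi_i(n)|\,|\Psi_i(n')|\le C(\jb n/\kappa)^Ce^{-c|n-n'|/2}.
\end{equation}
\end{lemma}

\begin{proof}
If $m_i=m$, then at least half of the mass of $\Psi_i$ lies within distance $C\log(2\jb m/\kappa)$ of $m$. By Bessel's inequality, there are at most $C(\jb m/\kappa)^d$ such indices $i$. The left side of \eqref{eq:corr} is therefore at most
\[
C\sum_{m}(\jb m/\kappa)^{2A+d}e^{-c|n-m|-c|n'-m|}\le Ce^{-c|n-n'|/2}\sum_m(\jb m/\kappa)^{2A+d}e^{-c|n-m|/2}.
\]
Now use $\jb m\le\jb n\jb{n-m}$.
\end{proof}

\section{Aubry duality on the Lieb lattice}

Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. We identify $\ell^2(\mathbb L_d)$ with $\ell^2(\Z^d,\C^{d+1})$ by writing $\Psi=(\varphi,\chi_1,\dots,\chi_d)$, where $\varphi(n)=\Psi(n)$ and $\chi_j(n)=\Psi(n+e_j/2)$. For $x\in\T^d$, define on $\ell^2(\Z^d)$
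\[
[S_j\varphi](n)=\varphi(n+e_j),\qquad[M_j\varphi](n)=e(x_j+n_j\alpha_j)\varphi(n).
\]
Then $S_jM_j=e(\alpha_j)M_jS_j$, and operators with different indices commute. These relations are preserved by the substitution
\begin{equation}\label{eq:subst}
(S_j,M_j)\longmapsto(M_j,S_j^{-1}).
\end{equation}

For a subset $\cJ\subset\{1,\dots,d\}$, put
\[
(B_j,W_j)=\begin{cases}\big(1+S_j,\ \lambda_j(M_j+M_j^{-1})\big),&j\notin\cJ,\\[1mm]
\big(1+M_j,\ \lambda_j(S_j+S_j^{-1})\big),&j\in\cJ,\end{cases}
\]
and define
\begin{equation}\label{eq:HJ}
\cH_x^\cJ(\varphi,\chi_1,\dots,\chi_d)=\Big(\sum_j\big(W_j\varphi+B_j^*\chi_j\big),\ B_1\varphi,\dots,B_d\varphi\Big).
\end{equation}
Then $\cH^\emptyset_\theta=\cH_\theta$, and $\cH_x^\cJ$ is obtained from it by applying \eqref{eq:subst} in the directions $j\in\cJ$. Each $\cH^\cJ_x$ is a bounded self-adjoint block Jacobi operator whose hopping matrices have rank one. For $d=1$ and $\cJ=\{1\}$, it is the dual operator used in \cite{HSW}.

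For $E\ne0$, set
\[
(s_j,\mu_j)=\begin{cases}(1,\ \lambda_jE),&j\notin\cJ,\\ \big(\lambda_jE,\ 1/(\lambda_jE)\big),&j\in\cJ,\end{cases}
\qquad
K_x^\cJ(E)=\sum_{j=1}^ds_j\,h_{\mu_j,\alpha_j,x_j},
\]
where the $j$-th term acts on the variable $n_j$.

\begin{lemma}[Reduction]\label{lem:red}
Let $E\ne0$. A function $\Psi$, not necessarily in $\ell^2$, solves $\cH_x^\cJ\Psi=E\Psi$ if and only if
\begin{equation}\label{eq:red}
\Psi=\Lambda_E\varphi:=\big(\varphi,E^{-1}B_1\varphi,\dots,E^{-1}B_d\varphi\big)\quad\text{and}\quad K_x^\cJ(E)\varphi=(E^2-2d)\varphi .
\end{equation}
Moreover, $E\in\sigma(\cH_x^\cJ)$ if and only if $E^2-2d\in\sigma(K^\cJ_x(E))$.
\end{lemma}

\begin{proof}
The last $d$ components of the equation say that $\chi_j=E^{-1}B_j\varphi$. The first component then becomes $\sum_j(B_j^*B_j+EW_j)\varphi=E^2\varphi$. In both cases of the definition,
\[
B_j^*B_j+EW_j=2+s_jh_{\mu_j,\alpha_j,x_j}.
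\]
This proves the first claim. The same computation shows that the Schur complement of the invertible block $-E$ in $\cH_x^\cJ-E$ is $E^{-1}\big(K_x^\cJ(E)-E^2+2d\big)$. This proves the second claim.
\end{proof}

All the couplings $\mu_j$ satisfy $|\mu_j|>1$ when $E$ belongs to the open set
\[
I_\cJ=\big\{E\ne0:\ \lambda_j|E|<1\text{ for }j\in\cJ,\quad\lambda_j|E|>1\text{ for }j\notin\cJ\big\}.
\]
These sets cover $\R$, apart from the points $0$ and $\pm1/\lambda_j$, and $I_\emptyset=\{|E|>E_c\}$.

Given $\cJ$, we split $\theta=(\theta',\theta'')$ and $n=(n',n'')$, where the primed coordinates are those in $\cJ$. For $m\in\Z^\cJ$, put $S^m=\prod_{j\in\cJ}S_j^{m_j}$, acting on every component of $\Psi$.

\begin{lemma}[Duality]\label{lem:dual}
Fix $\theta''$. Let $\eta$ be a standard basis vector of $\ell^2(\Z^d,\C^{d+1})$ located at a site with $n'=0$. For every continuous function $g$ and every $m\in\Z^\cJ$,
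\begin{equation}\label{eq:dual}
\int_{\T^\cJ}\jb{\eta,g(\cH_{\theta',\theta''})\eta}\,e(-m\cdot\theta')\,d\theta'=\int_{\T^\cJ}\jb{\eta,g(\cH^\cJ_{x',\theta''})S^m\eta}\,dx' .
\end{equation}
\end{lemma}

\begin{proof}
By uniform approximation, we may assume that $g$ is a polynomial. The commutation relations give a finite expansion
\[
g(\cH_\theta)=\sum_{l,k\in\Z^\cJ}S^lM^k\otimes X_{l,k},
\]
where $X_{l,k}$ acts on $\ell^2(\Z^{d-|\cJ|},\C^{d+1})$ and does not depend on $\theta'$. Since \eqref{eq:subst} preserves these relations,
\[
g(\cH^\cJ_{x',\theta''})=\sum_{l,k}M^lS^{-k}\otimes X_{l,k}.
\]
Write $\eta=\delta_0\otimes\eta''$. Then
\[
\jb{\eta,g(\cH_\theta)\eta}=\sum_ke(k\cdot\theta')\jb{\eta'',X_{0,k}\eta''},\qquad
\jb{\eta,g(\cH^\cJ_{x',\theta''})S^m\eta}=\sum_le(l\cdot x')\jb{\eta'',X_{l,m}\eta''}.
\]
Both sides of \eqref{eq:dual} thus equal $\jb{\eta'',X_{0,m}\eta''}$.
\end{proof}

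\section{Integrated density of states and monotonicity}

The terms of $K_\theta^\emptyset(E)$ act on different variables, so their spectra add. Lemma \ref{lem:red} gives
\begin{equation}\label{eq:Sigma}
\Sigma\setminus\{0\}=\big\{E\ne0:\ E^2-2d\in\Sigma_{\lambda_1E,\alpha_1}+\dots+\Sigma_{\lambda_dE,\alpha_d}\big\}.
\end{equation}
In particular, $\Sigma=-\Sigma$.

Let $\Theta$ be the set of $\vartheta\in(0,1)$ that belong to none of the groups $\Z+\alpha_j\Z$. It is dense in $(0,1)$ and contains $\frac12$. By Theorem \ref{thm:amo}(5), for each $\vartheta\in\Theta$ the equation $N_{\mu,\alpha_j}(z)=\vartheta$ has a unique solution $z_j(\mu,\vartheta)$, which lies in $\Sigma_{\mu,\alpha_j}$. This solution is continuous and strictly increasing in $\vartheta\in\Theta$. By the min--max principle, it is Lipschitz in $\mu$. Also,
\begin{equation}\label{eq:zero}
z_j(\mu,\tfrac12)=0,\qquad z_j(0,\vartheta)=-2\cos\pi\vartheta .
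\end{equation}

\begin{proposition}\label{prop:mono}
For each $\vartheta\in\Theta$, there is a unique $E(\vartheta)>0$ that solves
\[
E^2-2d=\sum_jz_j(\lambda_jE,\vartheta),
\]
and $E(\vartheta)\in\Sigma$. The function $E(\cdot)$ is continuous and strictly increasing on $\Theta$, and
\[
\inf_\Theta E=0,\qquad E(\tfrac12)=\sqrt{2d},\qquad\sup_\Theta E\ge2\sqrt d .
\]
\end{proposition}

\begin{proof}
For $E>0$, the equation reads $G(E,\vartheta)=0$, where
\[
G(E,\vartheta)=E-\sum_j\frac{z_j(\lambda_jE,\vartheta)+2}{E}.
\]
The operator $(h_{\mu,\alpha,x}+2)/\mu$ is the sum of $(h_{0,\alpha,x}+2)/\mu$ and a potential independent of $\mu$. Since $h_{0,\alpha,x}+2\ge0$, it is nonincreasing in $\mu>0$. By the min--max principle, so is $(z_j(\mu,\vartheta)+2)/\mu$. Hence
\begin{equation}\label{eq:mono}
G(\tilde E,\vartheta)-G(E,\vartheta)\ge\tilde E-E,\qquad\tilde E>E>0 .
\end{equation}
By \eqref{eq:zero}, $G(E,\vartheta)\to-\infty$ as $E\downarrow0$. So $G(\cdot,\vartheta)$ has exactly one zero, and this zero lies in $\Sigma$ by \eqref{eq:Sigma}. Since $G$ is continuous and strictly decreasing in $\vartheta$, \eqref{eq:mono} shows that $E(\cdot)$ is continuous and strictly increasing.

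As $\vartheta$ tends to $0$ or $1$, the point $z_j(\mu,\vartheta)$ tends to the minimum or the maximum of $\Sigma_{\mu,\alpha_j}$. Thus \eqref{eq:hull} gives, for each $E>0$,
\[
\lim_{\vartheta\to0}G(E,\vartheta)\ge E,\qquad\lim_{\vartheta\to1}G(E,\vartheta)\le E-4d/E .
\]
This proves the claims on the infimum and the supremum. The value $E(\frac12)$ follows from \eqref{eq:zero}.
\end{proof}

Intervals in the spectrum of separable almost Mathieu operators were studied in \cite{Tak}. For our purpose, a measure count in the manner of Steinhaus is enough.

\begin{proposition}\label{prop:interval}
If $\lambda_{d-1}|E|>3$ and $|E^2-2d|<2(\lambda_{d-1}+\lambda_d)|E|-12$, then $E\in\Sigma$.
\end{proposition}

\begin{proof}
Put $w=E^2-2d$. For $j=d-1,d$, let $X_j=\Sigma_{\lambda_jE,\alpha_j}$ and $R_j=2+2\lambda_j|E|$. By Theorem \ref{thm:amo}(4), $X_j$ fills $[-R_j,R_j]$ up to a set of measure $8$. The intervals $[-R_{d-1},R_{d-1}]$ and $w-[-R_d,R_d]$ overlap in an interval of length
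\[
\min\{2R_{d-1},\ R_{d-1}+R_d-|w|\}>16 .
\]
Hence $X_{d-1}$ meets $w-X_d$, that is, $w\in X_{d-1}+X_d$. The other sets in \eqref{eq:Sigma} contain $0$, by \eqref{eq:zero}.
\end{proof}

\section{Localization and absolute continuity}

\subsection{Estimates uniform in the coupling}

In this subsection, $\alpha$ is Diophantine with constants $\gamma,\tau$, and $\mathcal K$ is a compact subset of $\{|\mu|>1\}$. The argument is Jitomirskaya's interpolation method \cite{J99}, in the quantitative form developed in \cite{AJ}. We include it because we need one set of constants for all $\mu\in\mathcal K$.

\begin{lemma}\label{lem:sine}
For every $\delta>0$ there is $N_0$ with the following property. Let $N\ge N_0$, let $y\in\R$, and let $P$ be an interval of at most $N$ integers. If $l_*\in P$ minimizes $\|y+l\alpha\|_\T$ over $P$, then
\[
\sum_{l\in P\setminus\{l_*\}}\log|2\sin\pi(y+l\alpha)|\ge-\delta N .
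\]
\end{lemma}

\begin{proof}
Let $u(s)=\log|2\sin\pi s|$, which has mean zero. For $0<b<\frac12$, let $u_b(s)=u(\max\{\|s\|_\T,b\})$. Then $u_b$ is continuous, $u_b\le\log2$, and
\[
0\le u_b(s)-u(s)\le\log^+(b/\|s\|_\T).
\]
Two indices with $\|y+l\alpha\|_\T<r$ differ by at least $(\gamma/2r)^{1/\tau}$. So there are at most $N(2r/\gamma)^{1/\tau}$ such indices in $P\setminus\{l_*\}$, and
\[
\sum_{l\in P\setminus\{l_*\}}(u_b-u)(y+l\alpha)\le N\int_0^b(2r/\gamma)^{1/\tau}\,\frac{dr}r .
\]
Fix $b$ so that the right side is at most $\delta N/2$. Since $u_b$ has nonnegative mean, unique ergodicity shows that its sum over $P\setminus\{l_*\}$ is at least $-\delta N/2$ for large $N$, uniformly in $y$ and $P$.
\end{proof}

\begin{lemma}\label{lem:decay}
Put $L_0=\min_{\mathcal K}\log|\mu|$ and $\delta=L_0/100$. There is $\ell_0=\ell_0(\alpha,\mathcal K)$ with the following property. Let $\mu\in\mathcal K$, and let $\psi$ be an eigenfunction of $h_{\mu,\alpha,x}$ with $\max|\psi|=|\psi(0)|=1$. If $|\ell|\ge\ell_0$ and
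\begin{equation}\label{eq:nonres}
\|2x+l\alpha\|_\T\ge e^{-\delta|\ell|}\quad\text{for all }|l|\le5|\ell|,
\end{equation}
then $|\psi(\ell)|\le e^{-L_0|\ell|/8}$.
\end{lemma}

\begin{proof}
Let $z$ be the eigenvalue, and put $L=\log|\mu|$. Let $P_k(x)$ be the determinant of $z-h_{\mu,\alpha,x}$ restricted to $[0,k-1]$, with $P_0=1$. It is an entry of the $k$-step transfer matrix.

By Theorem \ref{thm:amo}(1) and the uniform subadditive ergodic theorem \cite{Fur}, there is a $k$ for which the norm of that matrix is less than $e^{(L+\delta)k}$ for all $x$. This is an open condition on $(\mu,z)$, and the set $\{(\mu,z):\mu\in\mathcal K,\ z\in\Sigma_{\mu,\alpha}\}$ is compact. By submultiplicativity,
\begin{equation}\label{eq:upper}
|P_k(x)|\le Ce^{(L+\delta)k}\qquad\text{for all }k\ge0,\ x\in\T,
\end{equation}
with $C=C(\alpha,\mathcal K)$.

Now take $k=4\lfloor|\ell|/4\rfloor$. For $y\in\{0,\ell\}$, let
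\[
A_y=\{a\in\Z:\ k/4\le y-a\le3k/4\}.
\]
These two intervals are disjoint, and each has $k/2+1$ elements. Remove one endpoint from $A_\ell$, and let $A$ be the resulting union, which has $k+1$ elements. For $a\in A$, put
\[
x_a=x+\big(a+\tfrac{k-1}2\big)\alpha,\qquad t_a=\cos2\pi x_a .
\]
Then
\[
\prod_{a'\in A\setminus\{a\}}|t_a-t_{a'}|=2^{-k}\prod_{a'\in A\setminus\{a\}}|2\sin\pi(x_a+x_{a'})|\,|2\sin\pi(x_a-x_{a'})| .
\]
Apply Lemma \ref{lem:sine} with $N=|\ell|$ to each of the two types of factors, on each of the two intervals. This leaves four minimal factors to consider.

For the sums $x_a+x_{a'}=2x+(a+a'+k-1)\alpha$, we have $|a+a'+k-1|\le5|\ell|$. So the two minimal factors are at least $e^{-\delta|\ell|}$, by \eqref{eq:nonres}. Omitting $a'=a$ from this product loses at most a factor $2$. For the differences, one minimal factor is the omitted term $a'=a$, and the other is at least $\gamma(2|\ell|)^{-\tau}$. Hence, for large $|\ell|$,
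\[
\prod_{a'\in A\setminus\{a\}}|t_a-t_{a'}|\ge2^{-k}e^{-7\delta|\ell|}.
\]

By reflection symmetry, $P_k(x+a\alpha)=Q(t_a)$ for a polynomial $Q$ of degree $k$ with leading coefficient $(-2\mu)^k$. Lagrange interpolation gives
\[
(-2\mu)^k=\sum_{a\in A}\frac{Q(t_a)}{\prod_{a'\ne a}(t_a-t_{a'})}.
\]
So there is $a\in A$ with $|P_k(x+a\alpha)|\ge(k+1)^{-1}e^{Lk-7\delta|\ell|}$.

Let $y\in\{0,\ell\}$ be such that $a\in A_y$. Cramer's rule on the interval $[a,a+k-1]$, together with $|\psi|\le1$, gives
\[
|P_k(x+a\alpha)|\,|\psi(y)|\le|P_{a+k-1-y}(x+(y+1)\alpha)|+|P_{y-a}(x+a\alpha)| .
\]
Both determinants on the right have order at most $3k/4$. By \eqref{eq:upper}, for large $|\ell|$,
\[
|\psi(y)|\le e^{-L|\ell|/4+9\delta|\ell|}\le e^{-L_0|\ell|/8}.
\]
Since $|\psi(0)|=1$, we must have $y=\ell$.
\end{proof}

\begin{corollary}\label{cor:sule}
There are $A,c>0$, depending only on $\alpha$ and $\mathcal K$, with the following property. If $\mu\in\mathcal K$ and $x\in\cD_\alpha(\kappa)$, then every normalized eigenfunction $\psi$ of $h_{\mu,\alpha,x}$ satisfies
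\[
|\psi(n)|\le A(\jb m/\kappa)^Ae^{-c|n-m|},
\]
where $m$ is a point at which $|\psi|$ is maximal.
\end{corollary}

\begin{proof}
For $|l|\le5|\ell|$, we have $\|2(x+m\alpha)+l\alpha\|_\T\ge\kappa(1+2|m|+5|\ell|)^{-2}$. So the phase $x+m\alpha$ satisfies \eqref{eq:nonres} whenever $|\ell|\ge C\log(2\jb m/\kappa)$. For such $\ell$, apply Lemma \ref{lem:decay} to $\psi(m+\cdot)/\psi(m)$. For smaller $|\ell|$, use $|\psi|\le1$.
\end{proof}

\subsection{Localization of the operator and its duals}

Suppose that $x_j\in\cD_{\alpha_j}$ for all $j$, and let $E\in I_\cJ$. By Theorem \ref{thm:amo}(2), the operator $K_x^\cJ(E)$ has an orthonormal basis of eigenvectors
\[
\varphi=\psi_1\otimes\dots\otimes\psi_d,
\]
where each $\psi_j$ is a real normalized eigenfunction of $h_{\mu_j,\alpha_j,x_j}$. We fix the signs of the $\psi_j$ and call these vectors the \emph{product states at $E$}. A product state at $E$ is \emph{admissible} if its eigenvalue is $E^2-2d$.

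\begin{proposition}\label{prop:pp}
Let $x_j\in\cD_{\alpha_j}(\kappa)$ for all $j$. Then $\cH_x^\cJ$ has pure point spectrum in $I_\cJ$. The vectors $\Lambda_E\varphi$, with $E\in I_\cJ$ and $\varphi$ admissible at $E$, form an orthogonal basis of the corresponding spectral subspace.

Moreover, let $I\subset I_\cJ$ be compact, and let $g$ be a Borel function with $|g|\le1_I$. Then the matrix blocks of $g(\cH_x^\cJ)$ satisfy
\begin{equation}\label{eq:kernel}
\|g(\cH_x^\cJ)(n,\tilde n)\|\le C(\jb n/\kappa)^Ce^{-c|n-\tilde n|},
\end{equation}
where $C$ and $c$ do not depend on $x$, $\kappa$ or $g$.
\end{proposition}

\begin{proof}
Let $E\in I_\cJ$, and suppose that $\cH_x^\cJ\Psi=E\Psi$ has a nonzero polynomially bounded solution. By Lemma \ref{lem:red}, $\Psi=\Lambda_Ef$, where $f\ne0$ is polynomially bounded and $K_x^\cJ(E)f=(E^2-2d)f$.

By Corollary \ref{cor:sule}, the product states $\varphi_i$ at $E$ satisfy \eqref{eq:sule}. Completeness gives $\sum_i\varphi_i(n)\varphi_i(\tilde n)=\delta_{n\tilde n}$, and \eqref{eq:corr} allows us to interchange the sums in
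\[
f(n)=\sum_{\tilde n}\sum_i\varphi_i(n)\varphi_i(\tilde n)f(\tilde n)=\sum_i\varphi_i(n)\jb{\varphi_i,f}.
\]
Hence $\jb{\varphi_i,f}\ne0$ for some $i$. Pairing the equation for $f$ with this exponentially decaying vector shows that $\varphi_i$ is admissible. So $E$ is an eigenvalue of $\cH_x^\cJ$. By Theorem \ref{thm:schnol}, the spectral measures in $I_\cJ$ are carried by the countable set of eigenvalues.

The map $\Lambda_E$ is an isomorphism from $\ker(K_x^\cJ(E)-E^2+2d)$ onto $\ker(\cH_x^\cJ-E)$. The admissible product states span the first space, so their images span the second.

To see orthogonality, let $\varphi\ne\tilde\varphi$ be admissible at the same $E$. The one-dimensional eigenvalues are simple, and the two total eigenvalues agree. So $\varphi$ and $\tilde\varphi$ differ in at least two factors. Since $B_j^*B_j$ acts on only one factor,
\[
\jb{\Lambda_E\varphi,\Lambda_E\tilde\varphi}=\jb{\varphi,\tilde\varphi}+E^{-2}\sum_j\jb{\varphi,B_j^*B_j\tilde\varphi}=0 .
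\]
Eigenvectors with different energies are orthogonal because $\cH_x^\cJ$ is self-adjoint.

Finally, let $E$ range over $I$. Then $|E|$ is bounded below, and each $\mu_j$ stays in a compact subset of $\{|\mu|>1\}$. Also, $\|\Lambda_E\varphi\|\ge1$. By Corollary \ref{cor:sule}, the normalized vectors $\Lambda_E\varphi$ satisfy \eqref{eq:sule} with one pair of constants $A,c$. Lemma \ref{lem:sule} gives \eqref{eq:kernel}.
\end{proof}

\subsection{Motion of the dual eigenvalues}

The following Wronskian argument is familiar from one-dimensional duality; compare \cite{Puig,AJ}.

\begin{lemma}\label{lem:wronskian}
Let $\psi\ne0$ be a real exponentially decaying eigenfunction of $h_{\mu,\alpha,x}$, where $\mu\ne0$ and $2x\notin\Z+\alpha\Z$. Then
\[
\sum_n\psi(n)^2\sin2\pi(x+n\alpha)\ne0 .
\]
\end{lemma}

\begin{proof}
Let $z$ be the eigenvalue. The real analytic function $f(y)=\sum_n\psi(n)e(ny)$ satisfies
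\[
\mu\big(e(x)f(y+\alpha)+e(-x)f(y-\alpha)\big)=(z-2\cos2\pi y)f(y).
\]
Multiply by $\overline{f(y)}$ and take imaginary parts. This shows that
\[
w(y)=\operatorname{Im}\big(e(x)f(y+\alpha)\overline{f(y)}\big)
\]
is invariant under $y\mapsto y+\alpha$. So $w$ is constant. Its mean is the sum in the statement.

If $w=0$, then $F=f/\bar f$ is defined almost everywhere, has modulus one, and satisfies $F(y+\alpha)=e(-2x)F(y)$. Comparing Fourier coefficients gives $2x\in\Z+\alpha\Z$, which is excluded.
\end{proof}

\begin{lemma}\label{lem:null}
Let $\cJ\ne\emptyset$, and fix $\theta''$ with $\theta_j\in\cD_{\alpha_j}$ for $j\notin\cJ$. If $Z\subset I_\cJ$ is a Borel set of Lebesgue measure zero, then $1_Z(\cH^\cJ_{x',\theta''})=0$ for almost every $x'\in\T^\cJ$.
\end{lemma}

\begin{proof}
The set of $x'$ where the claim fails is Borel. Choose $j\in\cJ$. By Fubini's theorem, we may fix every coordinate $x_i$, $i\ne j$, in $\cD_{\alpha_i}$ and vary only $s=x_j\in(0,1)$. Write $H(s)$ for the resulting operator, which is smooth in $s$ in the operator norm. By Proposition \ref{prop:pp}, it suffices to show that the set of $s\in\cD_{\alpha_j}$ for which $H(s)$ has an eigenvalue in $Z$ is null.

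Such an eigenvalue $E$ has an eigenvector $\Lambda_E\varphi$ with $\varphi=\psi_1\otimes\dots\otimes\psi_d$. Only $B_j=1+M_j$ depends on $s$. Hence
\[
\jb{\Lambda_E\varphi,H'(s)\Lambda_E\varphi}=\frac1E\jb{\varphi,\partial_s(B_j^*B_j)\varphi}=-\frac{4\pi}E\sum_n\psi_j(n)^2\sin2\pi(s+n\alpha_j).
\]
This is nonzero by Lemma \ref{lem:wronskian}. So every $s$ in question is the first coordinate of a point of
\[
\Gamma=\big\{(s,E,\Psi):\ E\in Z,\ \|\Psi\|=1,\ H(s)\Psi=E\Psi,\ \jb{\Psi,H'(s)\Psi}\ne0\big\}.
\]
Any two points of $\Gamma$ satisfy
\[
(E-\tilde E)\jb{\Psi,\tilde\Psi}=\jb{\Psi,(H(s)-H(\tilde s))\tilde\Psi}=\int_{\tilde s}^s\jb{\Psi,H'(t)\tilde\Psi}\,dt .
\]
If both lie in a small neighborhood of a given point of $\Gamma$, the integrand is close to a fixed nonzero number. Therefore $|s-\tilde s|\le C|E-\tilde E|$ in that neighborhood. The values of $s$ occurring there form a Lipschitz image of a subset of $Z$, and so they form a null set. Since $\Gamma$ is a separable metric space, countably many such neighborhoods cover it.
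\end{proof}

\subsection{Absolute continuity}

The principle that point spectrum of the dual gives absolute continuity for almost every phase goes back to \cite{GJLS}. To reach every $\theta'$, we use localization of the dual in expectation, as in the work on ballistic transport in \cite{GK}.

\begin{proposition}\label{prop:ac}
Let $\cJ\ne\emptyset$, and suppose that $\theta_j\in\cD_{\alpha_j}$ for $j\notin\cJ$. Then, for every $\theta'\in\T^\cJ$, the operator $\cH_{\theta',\theta''}$ has purely absolutely continuous spectrum in $I_\cJ$.
\end{proposition}

\begin{proof}
A translation in $n'$ changes only $\theta'$. It is therefore enough to consider the spectral measure $\sigma_{\theta'}$ of a standard basis vector $\eta$ located at a site with $n'=0$. Let $U$ be an open set with compact closure in $I_\cJ$. Define complex measures
\[
\nu_m(Y)=\int_{\T^\cJ}\jb{\eta,1_Y(\cH^\cJ_{x',\theta''})S^m\eta}\,dx',\qquad m\in\Z^\cJ .
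\]
By Lemma \ref{lem:null}, each $\nu_m|_U$ is absolutely continuous.

Choose $\kappa_0$ with $\theta_j\in\cD_{\alpha_j}(\kappa_0)$ for all $j\notin\cJ$. Let $0<\kappa\le\kappa_0$ and $|g|\le1_U$. Outside a set of $x'$ of measure at most $5d\kappa$, the estimate \eqref{eq:kernel} applies. On that set, we bound the matrix element by $1$. This gives
\[
\Big|\int g\,d\nu_m\Big|\le C\kappa^{-C}e^{-c|m|}+5d\kappa .
\]
Take $\kappa=\kappa_0e^{-\varepsilon|m|}$ with $\varepsilon>0$ small. We find that the total variation of $\nu_m|_U$ decays exponentially in $|m|$.

Let $g$ be continuous with compact support in $U$. By Lemma \ref{lem:dual}, the continuous function $\theta'\mapsto\int g\,d\sigma_{\theta'}$ has Fourier coefficients $\int g\,d\nu_m$. These are summable, so the function equals its Fourier series at every point. Consequently, for every $\theta'$,
\[
\sigma_{\theta'}|_U=\sum_{m\in\Z^\cJ}e(m\cdot\theta')\,\nu_m|_U,
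\]
with convergence in total variation. Thus $\sigma_{\theta'}|_U$ is absolutely continuous. Countably many such sets $U$ cover $I_\cJ$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion of (1) is Proposition \ref{prop:pp} with $\cJ=\emptyset$. To prove \eqref{eq:DL}, translate so that $p$ lies in the cell $0$, and let $n$ be the cell of $q$. Apply \eqref{eq:kernel} with $g(E)=e^{-itE}1_I(E)$. For every $\kappa\in(0,1]$, the integral in \eqref{eq:DL} is then at most $C\kappa^{-C}e^{-c|n|}+5d\kappa$. The choice $\kappa=e^{-\varepsilon|n|}$, with $\varepsilon>0$ small, gives the claim.

For (2), let $0<|E|<E_c$, with $|E|\ne1/\lambda_j$ for all $j$. Then $E\in I_\cJ$ for $\cJ=\{j:\lambda_j|E|<1\}$. This set contains every $j$ with $\lambda_j=\lambda_1$. So $\cJ\ne\emptyset$, and $\theta_j\in\cD_{\alpha_j}$ for $j\notin\cJ$. By Proposition \ref{prop:ac}, the spectrum is purely absolutely continuous in $I_\cJ$.

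It remains to show that none of the finitely many energies $E=\pm1/\lambda_j$ is an eigenvalue. At such an energy $|\lambda_1E|\le1$, so $h_{\lambda_1E,\alpha_1,\theta_1}$ has no eigenvalues, by Theorem \ref{thm:amo}(3). The spectral measure of $K_\theta^\emptyset(E)$ in a tensor product vector is the convolution of the spectral measures of the factors. The first of these has no atoms, so neither does the convolution. Tensor product vectors span a dense subspace, and hence $K_\theta^\emptyset(E)$ has no eigenvalues. By Lemma \ref{lem:red}, $E$ is not an eigenvalue of $\cH_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band}]
The symmetry of $\Sigma$ follows from \eqref{eq:Sigma}. By Proposition \ref{prop:mono}, $\Sigma$ contains arbitrarily small positive energies, and $\max\Sigma\ge2\sqrt d$. This proves the first claim in (1). If $\lambda_1=1/\sqrt{2d}$, then $E_c=E(\frac12)$. The points $E(\vartheta)\in\Sigma$ approach it from both sides as $\vartheta\to\frac12$ in $\Theta$.

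For (2), condition \eqref{eq:cond} says exactly that the two strict inequalities in Proposition \ref{prop:interval} hold at $E=\pm E_c$. They therefore hold in a neighborhood of these energies, and that neighborhood lies in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:example}]
For $\frac9{10}\le E\le19$, we have $5E>3$ and $|E^2-6|<20E-12$. So this interval lies in $\Sigma$, by Proposition \ref{prop:interval}. Here $E_c=1$, and Theorem \ref{thm:main} gives the spectral types. The eigenvalues are dense in $(1,19]$, because this interval lies in the spectrum and the spectrum is pure point there.
\end{proof}

\end{document}
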